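\documentclass[aps,prd,showkeys,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PT}{{\cal P}_{\rm T}}
\newcommand{\PS}{{\cal P}_{\zeta}}

\begin{document}

\title{Exact Tensor Spectrum from the Maximal Pressure State\\
in Eddington-inspired Born-Infeld gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tensor modes produced at the maximal pressure state which precedes
inflation in Eddington-inspired Born-Infeld gravity. Their power spectrum is
obtained at all wave numbers with explicit error bounds, using neither adiabatic
matching nor slow roll. The low-$k$ rise found in earlier work does not persist.
It consists of a series of peaks, below which the spectrum of the massive-scalar
model falls as $k^3\log^2k$. We locate the first peak and bound its height.
For $V\propto|\phi|^p$ with $p<2$ the infrared tilt is $6-6/p$, so a linear
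potential gives scale invariance. For all these potentials, however, a scalar
spectrum that is flat over one octave of the infrared modes requires a
tensor-to-scalar ratio $r\gtrsim20$.
\end{abstract}
\keywords{Inflation, Tensor Perturbation, Eddington-inspired Born-Infeld gravity}
\maketitle

\section{Introduction}
A precursor of chaotic inflation with bounded curvature was found by Cho, Kim and
Moon \cite{CKM} in Eddington-inspired Born-Infeld (EiBI) gravity \cite{BF}.
With $8\pi G=1$ and no cosmological constant, the model is defined by
\be\label{action}
S=\frac1\kappa\int d^4x\Big[\sqrt{-|g_{\mu\nu}+\kappa R_{\mu\nu}(\Gamma)|}
-\sqrt{-|g_{\mu\nu}|}\Big]
-\int d^4x\sqrt{-|g_{\mu\nu}|}\Big[\frac12(\partial\phi)^2+V(\phi)\Big],
\ee
where $\kappa>0$ and the connection $\Gamma$ is independent of the metric.
The original potential is $V=m^2\phi^2/2$. Others were considered in
Ref.~\cite{Kim}.

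The square root allows only pressures below $1/\kappa$. The Universe emerges in the
infinite past from the maximal pressure state (MPS), in which this limit is reached.
It expands through a near-MPS stage, passes an intermediate stage, and settles on the
slow-roll attractor.

The tensor spectrum of this model was computed by Cho and Kim \cite{CK}.
They put each mode in its minimum-energy state at a moment $\tau_*$ of the near-MPS
stage, carried it to the attractor stage by a WKB solution, and averaged over its
phase. Their result for one polarization is
\be\label{old}
\PT(k)\approx D(k\tau_*)\,\frac{\bar H^2}{\pi^2},\qquad
\bar H^2=\frac{V}{3(1+\kappa V)},
\ee
with $V$ evaluated at the attractor stage. The factor $D$ tends to one at high $k$
and grows as $\log^2(k\tau_*)/\pi$ at low $k$. They proposed this rise as a signature
of the model, and suggested that the near-MPS stage can supply the $e$-foldings which
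a short attractor stage lacks. By the same method, Cho and Singh found the same factor
in the scalar spectrum and concluded that it cancels in the tensor-to-scalar ratio
\cite{CS2}. They later extended this to $\kappa m^2\gg1$ \cite{CS3}.
(The spectra at the attractor stage were studied in Refs.~\cite{CS1,CG}, and
gravitational waves on fluid backgrounds in Refs.~\cite{EBF,BHOR}.)

The WKB step requires a mode to oscillate before the attractor stage begins.
Gravitational waves travel only a finite comoving distance by then, so the step fails
at low $k$, where the rise was found. A similar situation occurs in general relativity
(GR) when a kinetic era precedes inflation. There, sudden matching and numerical work
show a suppression of the largest scales and vacuum-dependent oscillations
\cite{CPKL,ChenLin,HHHL,GJH}. Convergent small-$k$ expansions have also been proved
for states of low energy \cite{BN}. These works do not treat the EiBI background.

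In this paper, we keep the model and the initial condition of Ref.~\cite{CK} and
remove the approximations. The intermediate stage is controlled by exact inequalities,
which hold for every $\kappa>0$ and for potentials growing at most quadratically.
We shall find where Eq.~\eqref{old} is valid and what replaces it elsewhere.
We then apply the method to the scalar perturbation, and show that the long modes of the
near-MPS stage cannot account for the cosmic microwave background (CMB).

\section{Formulation of Tensor Perturbation in EiBI gravity}\label{sec:form}
The connection is that of the auxiliary metric $q_{\mu\nu}=g_{\mu\nu}+\kappa R_{\mu\nu}$.
For the background we write
\be
ds_g^2=-dt^2+a^2d{\bf x}^2,\qquad ds_q^2=Y^2(-d\tau^2+d{\bf x}^2),\qquad y\equiv Y^2 .
\ee
A hat denotes $d/dt$, a dot $d/d\tau$, and a prime $d/d\phi$. Let
\be
W=1+\kappa V=\frac{\kappa}{2}U^2,\qquad A=W+\frac\kappa2\hat\phi^2,\qquad
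B=W-\frac\kappa2\hat\phi^2,\qquad v=\sqrt{B/A}.
\ee
Here $v$ is the speed of gravitational waves in the metric $g_{\mu\nu}$, and the MPS is
$v=0$. Note that $A=2W/(1+v^2)$. With $H=\hat a/a$ and $K=\hat Y/Y$, the background
equations \cite{CKM,CK,CS2} take the form
\begin{align}
&y=a^2Av,\qquad d\tau=\frac{v}{a}\,dt,\label{alg}\\
&6\kappa K^2=1-3v^2+2Av^3,\label{fried}\\
&\frac{d}{dt}(a^3\hat\phi)=-a^3V'
\quad\Rightarrow\quad \hat A=-3HA(1-v^2).\label{kg}
\end{align}

We make two assumptions.

(a) For $\phi\le\phi_e$ the potential is positive and twice continuously
differentiable, with $V'\le0$ and $|U'|\le m$, and $V\to\infty$ as $\phi\to-\infty$.
This covers $m^2\phi^2/2$ and, for a suitable $m$, $M|\phi|^p$ with $0<p<2$.

(b) At some time $t_1$ one has $\phi<\phi_e$, $\hat\phi>0$, $K>0$ and $0<v^2\le1/6$.
Every solution that rolls down from the MPS has such a time.

\noindent The spectrum is evaluated at the time $t_e$ at which $\phi=\phi_e$.
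This may be any time during inflation, or its end.

Each polarization of the tensor mode obeys \cite{EBF,CK}
\be\label{heq}
\frac{d}{d\tau}(y\dot h)+k^2yh=0,\qquad h=\frac{2\mu}{Y},\qquad
\mu\dot\mu^*-\mu^*\dot\mu=i,
\ee
and $\PT=k^3|h(\tau_e)|^2/2\pi^2$. The origin of $\tau$ is at $t=-\infty$.
The initial state of Ref.~\cite{CK} minimizes $|\dot\mu|^2+\Omega^2|\mu|^2$ at
$\tau_*$. Up to a phase, this gives
\be\label{ic}
\mu=\frac1{\sqrt{2\Omega}},\qquad \dot\mu=-i\Omega\mu,\qquad
\Omega^2=k^2+\frac1{4\tau^2}\qquad\mbox{at }\tau=\tau_* .
\ee
Two choices of $\tau_*$ are in use. One takes it independent of $k$, as in the plots of
Refs.~\cite{CK,CS2}. The other is the moment at which the wavelength reaches the Planck
length \cite{CK,CS3},
\be\label{planck}
a(t_*)=kl_p .
\ee
Our formulae hold for any $t_*\le t_1$ unless a choice is specified.

\section{Background evolution in three stages}
Let us differentiate $y=a^2Av$ and $2W=A(1+v^2)$, and eliminate $\hat A$ by
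Eq.~\eqref{kg}. This gives a closed system for $(\phi,v)$,
\be\label{sys}
\hat\phi=U\sqrt{\frac{1-v^2}{1+v^2}},\qquad
\frac{\hat v}{v}=2K+(1-3v^2)H,\qquad
H=\frac{4v^2K-(1+v^2)\hat W/W}{3-2v^2+3v^4}.
\ee
Since $A\ge2/(1+v^2)$, Eq.~\eqref{fried} implies
\be\label{Kbound}
6\kappa K^2\ge\frac{(1-v)(1+v-v^2+3v^3)}{1+v^2}\ge1-v .
\ee
The quantity $a^3\hat\phi$ does not decrease, and $v=0$ is invariant under
Eq.~\eqref{sys}. Hence $0<v<1$ and $K>0$ from $t_1$ to $t_e$.
Also $-2m\le\hat W/W\le0$, so $H>0$.

It is convenient to introduce $Q\equiv a^3A$ and $C\equiv\dot y/2$. From
Eqs.~\eqref{alg} and \eqref{kg},
\be\label{ids}
\frac{\hat Q}{Q}=3Hv^2,\qquad v=\frac{ay}{Q},\qquad Av^3=\frac{y^3}{Q^2},\qquad
d\tau=\frac yQ\,dt,\qquad C=QK .
\ee
The Friedmann equation becomes $6\kappa C^2=Q^2-3a^2y^2+2y^3$. Differentiating it with
$d(Q^2)=3y^2d(a^2)$, we get
\be\label{Cdot}
\kappa\dot C=y(y-a^2).
\ee

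\subsection{Near-MPS stage}
Let us follow the solution backward from $t_1$. While $v^2\le1/6$, Eqs.~\eqref{sys}
and \eqref{Kbound} bound both $\hat v/v$ and $\hat y/y=2K$ below by a positive constant.
Thus $v$ and $y$ decrease exponentially toward the past. Since $\hat\phi\le U$ and $U$
grows at most linearly, the solution exists for all $t<t_1$, and $\phi\to-\infty$.

Equation~\eqref{sys} gives $(1-3v^2)H\le\hat v/v$, so
$0\le d\log Q\le3v\,dv/(1-3v^2)$. Therefore $Q$ has a positive limit $Q_0$, and
\be\label{Qbound}
Q_0\le Q\le\frac{Q_0}{\sqrt{1-3v^2}}\le\sqrt2\,Q_0\qquad(t\le t_1).
\ee
By Eq.~\eqref{ids}, $\tau$ converges at $t=-\infty$, $v=O(y)$ and $Av^3=O(y^3)$.
We then have, as $t\to-\infty$,
\be\label{asym}
C=C_0\big[1+O(\tau^2)\big],\qquad y=2C_0\tau\big[1+O(\tau^2)\big],\qquad
C_0\equiv\frac{Q_0}{\sqrt{6\kappa}},
\ee
\be\label{asym2}
a^3=\frac{Q(1+v^2)}{\kappa U^2}\simeq\frac{Q_0}{\kappa U^2},\qquad
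|t|\simeq\int_\phi^{\phi_1}\frac{d\phi}{U}.
\ee
Here and below, $\simeq$ means that the ratio tends to one. These relations agree with
the perturbative solutions of Refs.~\cite{CKM,Kim}.

\subsection{Intermediate and attractor stages}
No analytic background is known at the intermediate stage, but two inequalities are
enough for our purpose. First, consider $Q^2(1-v^4)=2\kappa a^6\hat\phi^2W$.
By Eq.~\eqref{kg} its logarithmic derivative is $-2V'B/(W\hat\phi)\ge0$, so it never
falls below $Q_0^2$. With Eq.~\eqref{Kbound}, this gives
\be\label{Cbound}
\frac{C^2}{C_0^2}\ge\frac{1+v-v^2+3v^3}{(1+v)(1+v^2)^2}
=\frac12+\frac{(1-v)(1+2v-2v^2+2v^3+v^4)}{2(1+v)(1+v^2)^2}\ge\frac12 .
\ee
Second, the Hubble parameter of the auxiliary metric, $H_q=C/Y^3$, satisfies
\be\label{Hq}
3\kappa H_q^2=1+\frac{(1-3v^2)(1+v^2)}{4Wv^3}\ge1-\frac1W ,
\ee
because the middle expression decreases with $v$ at fixed $W$. From now on, $\bar H$ of
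Eq.~\eqref{old} is evaluated at $\phi_e$. For all $t\le t_e$ we have obtained
\be\label{Hbound}
H_q\ge\max\Big(\bar H,\ \frac{C_0}{\sqrt2\,Y^3}\Big).
\ee

\section{Exact Solution and Power Spectrum}
\subsection{Mode solution}
Instead of evolving each initial state forward, we evolve one real solution backward.
Let $G$ solve Eq.~\eqref{heq}, put $\Pi\equiv-y\dot G$, and impose $G=0$ and $\Pi=1$ at
$\tau_e$. The Wronskian $\Pi h+Gy\dot h$ is constant and equals $h(\tau_e)$.
The condition \eqref{ic} gives $|h|^2=2/\omega$ and $y\dot h=-(C+i\omega)h$ at
$\tau_*$, where $\omega\equiv y\Omega$. Therefore
\be\label{exact}
\PT(k)=\frac{k^3}{\pi^2\omega}\Big[\omega^2G^2+(CG-\Pi)^2\Big]_{\tau=\tau_*}.
\ee

The pair $(G,\Pi)$ satisfies
\be\label{volt}
G(\tau)=\int_\tau^{\tau_e}\frac{\Pi}{y}\,d\tilde\tau,\qquad
\Pi(\tau)=1-k^2\int_\tau^{\tau_e}yG\,d\tilde\tau .
\ee
Let us define the background quantities
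\be\label{defs}
G_0(\tau)=\int_\tau^{\tau_e}\frac{d\tilde\tau}{y},\qquad
s_j=\int_0^{\tau_e}yG_0^{\,j}\,d\tau\quad(j=1,2),\qquad
\ell=2C_0G_0(\tau_*)=2C_0\int_{t_*}^{t_e}\frac{dt}{Q}.
\ee
By Eq.~\eqref{asym}, $s_1$ and $s_2$ are finite, and $\ell\simeq\log(1/\tau_*)$ as
$\tau_*\to0$. Iteration of Eq.~\eqref{volt} gives $\Pi=\sum_n(-k^2)^nb_n(\tau)$, with
$b_0=1$ and
\be
b_n(\tau)=\int_\tau^{\tau_e}d\tau_1\,y(\tau_1)\int_{\tau_1}^{\tau_e}
\frac{b_{n-1}(\tau_2)}{y(\tau_2)}\,d\tau_2 .
\ee
Each $b_n$ is nonincreasing, and $y$ is increasing. By induction, these two facts give
respectively
\be\label{bn}
b_n(\tau)\le\frac1{n!}\Big(\int_\tau^{\tau_e}yG_0\,d\tilde\tau\Big)^n,\qquad
b_n(\tau)\le\frac{(\tau_e-\tau)^{2n}}{(2n)!}.
\ee
The series thus converges for every $k$ and defines the transfer function
\be\label{Tdef}
T(k)\equiv\Pi(0)=1-s_1k^2+b_2(0)k^4-\cdots .
\ee

For real $k$, the combination $\Pi^2+k^2y^2G^2$ has the derivative
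$2k^2y\dot yG^2\ge0$ and equals one at $\tau_e$. Hence $|\Pi|\le1$ and $|G|\le G_0$.
We insert this in Eq.~\eqref{volt} and in $\Pi=T+k^2\int_0^\tau yG\,d\tilde\tau$,
and get
\begin{align}
|\Pi-1|&\le k^2s_1, & |G-G_0|&\le k^2s_1G_0,\label{E1}\\
|\Pi-T|&\le k^2s_1, & |G-TG_0|&\le k^2s_2.\label{E2}
\end{align}
In the last inequality the order of integration was exchanged. The bracket in
Eq.~\eqref{exact} is the squared length of the vector $(\omega G,\,CG-\Pi)$.
The triangle inequality and Eq.~\eqref{E2} then give, for all $k$ and $\tau_*$,
\be\label{master}
\bigg|\sqrt{\frac{\PT}{{\cal P}_0}}-|T(k)|\bigg|
\le\frac{2k^2C_0}{\omega\ell}\big[(\omega+C)s_2+s_1\big],\qquad
{\cal P}_0\equiv\frac{k^3}{\pi^2\omega}\Big[\omega^2G_0^2+(CG_0-1)^2\Big],
\ee
with $\omega$, $C$ and $G_0$ taken at $\tau_*$.

\subsection{High $k$-modes}
Let us first see when Eq.~\eqref{old} holds. The function $F=YG$ obeys
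\be
\ddot F+(\Omega^2-w)F=0,\qquad
w=\frac{\ddot Y}{Y}+\frac1{4\tau^2}=\frac{y-a^2}{\kappa}-\frac{C^2}{y^2}+\frac1{4\tau^2},
\ee
where we used Eq.~\eqref{Cdot}. By Eq.~\eqref{asym}, $w$ is bounded at $\tau=0$.
For $w=0$ the normalized positive-frequency solution is
$\mu_H=\frac12\sqrt{\pi\tau}\,H_0^{(2)}(k\tau)$. It satisfies $|\mu_H|^2\le1/2k$, since
$x[J_0^2(x)+Y_0^2(x)]$ increases to $2/\pi$ (Ref.~\cite{Watson}, Sec.~13.74).
By variation of constants, we write $F=2{\rm Re}(\alpha\mu_H)$ and
$\dot F=2{\rm Re}(\alpha\dot\mu_H)$. Then
\be\label{alpha}
\dot\alpha=iwF\mu_H^*\qquad\Rightarrow\qquad|\dot\alpha|\le\frac{|w|}{k}|\alpha| .
\ee

Equation~\eqref{exact} reads $\PT=k^3(\Omega^2F^2+\dot F^2)/\pi^2\Omega$. Define
\be
D=\frac{\Omega^2|\mu_H|^2+|\dot\mu_H|^2}{\Omega}\bigg|_{\tau_*}.
\ee
If the state \eqref{ic} is $\beta_1\mu_H+\beta_2\mu_H^*$ at $\tau_*$, then
$D=|\beta_1|^2+|\beta_2|^2$. This is the factor in Eq.~\eqref{old}, called $D_k$ in
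Ref.~\cite{CS2}. The normalization of $\mu_H$ gives
$|\Omega^2\mu_H^2+\dot\mu_H^2|=\Omega\sqrt{D^2-1}$. We choose any $\tau_m$ between
$\tau_*$ and $\tau_e$, integrate Eq.~\eqref{alpha}, and obtain
\be\label{high}
\PT={\cal P}_{\rm ATT}\Big[D+\sqrt{D^2-1}\,\cos\theta\Big]e^{\delta},\qquad
|\delta|\le\frac{2k_w}{k},\qquad k_w\equiv\int_0^{\tau_m}|w|\,d\tau .
\ee
Here $\theta$ is the phase of $\alpha^2(\Omega^2\mu_H^2+\dot\mu_H^2)$ at $\tau_*$, and
${\cal P}_{\rm ATT}=2k^3|\alpha(\tau_m)|^2/\pi^2$ is the spectrum of the mode that
matches $\mu_H$ at $\tau_m$. For $\tau_m$ at the attractor stage and a mode well inside
the horizon at that time, ${\cal P}_{\rm ATT}$ is the usual slow-roll spectrum.

Thus Eq.~\eqref{old} is correct as a phase average for $k\gg k_w$. The average hides a
modulation between $D-\sqrt{D^2-1}$ and $D+\sqrt{D^2-1}$, which is almost total wherever
the rise is large.

\subsection{Low $k$-modes}
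For $k\lesssim k_w$ we use Eq.~\eqref{master}. As $\tau_*\to0$, both $\omega$ and $C$
tend to $C_0$ and $\ell\to\infty$. Uniformly on bounded ranges of $k$, therefore,
\be\label{shape}
\frac{\PT(k)}{\ell^2}\ \to\ S(k)\equiv\frac{k^3T^2(k)}{2\pi^2C_0}.
\ee
The production moment enters only through $\ell$, and the shape $S$ is fixed by the
background.

By Eq.~\eqref{bn}, $T$ is an entire function of $k^2$ of order at most $1/2$. It is not
a polynomial, since all $b_n(0)$ are positive. At a zero of $T$ one has
$\Pi=O(\tau^2\log\tau)$ and $G=O(\log\tau)$ near $\tau=0$. Integrating
$d(\Pi G^*)/d\tau$ then gives $k^2\int y|G|^2d\tau=\int|\Pi|^2y^{-1}d\tau$, so $k^2>0$.
Hadamard's factorization theorem yields
\be\label{prod}
T(k)=\prod_{n=1}^\infty\Big(1-\frac{k^2}{k_n^2}\Big),\qquad
\sum_{n=1}^\infty\frac1{k_n^2}=s_1,\qquad 0<k_1\le k_2\le\cdots .
\ee
It follows that $\log S$ is strictly concave between successive zeros. Hence $S$ is an
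infinite series of peaks, one between each pair of zeros and one in $(0,k_1)$.

The first peak can be located by the classical Euler-Rayleigh use of the sum in
Eq.~\eqref{prod}. It lies at the point $k_p$ where $\sum_nk^2/(k_n^2-k^2)=3/4$.
For $k<k_1$ this sum is at least $s_1k^2$, and $T\le e^{-s_1k^2}$. For $s_1k^2<1$ the
sum is at most $s_1k^2/(1-s_1k^2)$, and $T\ge1-s_1k^2$. Maximizing $k^3$ times the
square of each bound on $T$, we find
\be\label{peak}
\frac37\le s_1k_p^2\le\frac34,\qquad
0.091\le2\pi^2C_0\,s_1^{3/2}\,S(k_p)\le0.145 .
\ee
The single integral $s_1$ thus fixes the position within $14\%$ and the height within
$23\%$.

We can also bound the spectrum near this peak with no limit taken. Let
$\bar Y^3=C_0/\sqrt2\bar H$ and $x=Y/\bar Y$. We put $d\tau=dY/Y^2H_q$ in
Eq.~\eqref{defs} and use Eq.~\eqref{Hbound}. Then $\bar H\bar Y^3G_0$ is at most
$\frac13-\log x$ for $x<1$ and at most $1/3x^3$ for $x>1$. Hence
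\be\label{s1bound}
\bar H^2\bar Y^2s_1\le\int_0^1x^3\Big(\frac13-\log x\Big)dx+\int_1^\infty\frac{dx}{3x^3}
=\frac5{16}.
\ee
Consider the mode $k_0\equiv\sqrt{48/35}\,\bar H\bar Y$. It has $s_1k_0^2\le3/7$, so
$G\ge\frac47G_0$ by Eq.~\eqref{E1}. Equation~\eqref{Cbound} gives
$\omega\ge y/2\tau\ge C_0/\sqrt2$. The first term of Eq.~\eqref{exact} then yields
\be\label{lower}
\PT(k_0)\ge\frac18\Big(\frac{48}{35}\Big)^{3/2}\Big(\frac47\Big)^2\ell^2\,
\frac{\bar H^2}{\pi^2}\ge0.065\,\ell^2\,\frac{\bar H^2}{\pi^2}.
\ee

Now let the mode be produced $\Delta N=\log(a_1/a_*)$ $e$-foldings before $t_1$.
Equations~\eqref{Qbound} and \eqref{defs} give $\ell\ge(t_1-t_*)/\sqrt{3\kappa}$.
From $a^3=Q(1+v^2)/\kappa U^2$ and $|\hat U/U|\le m$, we also have
$e^{3\Delta N}\le\frac76\sqrt2\,e^{2m(t_1-t_*)}$. For $\Delta N>0.17$, therefore,
\be\label{weak}
\PT(k_0)\ge0.048\,\frac{(\Delta N-0.17)^2}{\kappa m^2}\,\frac{\bar H^2}{\pi^2}.
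\ee
Under the Planck condition \eqref{planck}, $a_1^3\ge Q_0/A_1$ implies
$e^{3\Delta N}\ge2\sqrt\kappa/(A_1\bar H^2l_p^3)$.

For $\kappa m^2\ll1$, Eq.~\eqref{weak} is far above the plateau $\bar H^2/\pi^2$.
As an example, take $m=\kappa=10^{-4}$, the values of the plot in Ref.~\cite{CK}, with
$l_p=1$, $\phi_e=-15$ and $\kappa V(\phi_1)\le1$. Then $A_1\le4$, $\Delta N>3.1$ and
$\PT(k_0)>10^4$. For these parameters the Planck condition is incompatible with linear
perturbation theory.

\subsection{Very low $k$-modes}
As $k\to0$, $T\to1$ and the error in Eq.~\eqref{master} vanishes. For fixed $\tau_*$,
$\PT/k^3$ then tends to a positive constant, whereas Eq.~\eqref{old} diverges.

Under the Planck condition, $k\to0$ means $t_*\to-\infty$. Then
$\PT\simeq k^3\ell^2/2\pi^2C_0$ with $\ell\simeq\sqrt{2/3\kappa}\,|t_*|$.
Using Eqs.~\eqref{planck} and \eqref{asym2}, we get
\be\label{IR}
\PT(k)\simeq\frac{\sqrt{2/3}}{\pi^2\kappa^{3/2}l_p^3}
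\bigg[\frac1{U(\phi_*)}\int_{\phi_*}^{\phi_1}\frac{d\phi}{U}\bigg]^2,\qquad
U^2(\phi_*)\simeq\frac{Q_0}{\kappa(kl_p)^3}.
\ee
For the massive field, the integral is $(3/2m)\log(1/k)$ at leading order, so
\be\label{IRmass}
\PT(k)\simeq\frac{3\,k^3\log^2k}{4\pi^2\kappa m^2C_0}.
\ee
The metric $g_{\mu\nu}$ is almost de Sitter at this stage, yet the tilt tends to $3$.

For $V\simeq M|\phi|^p$ with $0<p<2$, the bracket in Eq.~\eqref{IR} is
$|\phi_*|^{1-p}/(2-p)M$ at leading order, and $|\phi_*|\propto k^{-3/p}$. Hence
\be\label{tilt}
\PT\propto k^{n_{\rm T}},\qquad n_{\rm T}=6-\frac6p,\qquad\mbox{and}\qquad
\PT\to\frac{\sqrt{2/3}}{\pi^2\kappa^{3/2}l_p^3M^2}\quad\mbox{for }p=1 .
\ee
For $p<1$, linear theory eventually fails as $k\to0$. The linear potential is the only
scale-invariant case. Indeed, a finite nonzero limit in Eq.~\eqref{IR} means
$U\simeq\gamma|t|$ for some $\gamma>0$. Then $|\phi|\simeq\gamma t^2/2$ and
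$V\simeq\gamma|\phi|$.

Scale invariance from modes born at a fixed length is an idea of Hollands and Wald
\cite{HW}. Its origin here is particular to the MPS. The tensor mode drifts linearly in
$t$ after production, and for $p=1$ this drift compensates the factor $k^3$.

\vspace{12pt}
To summarize, the spectrum has three ranges.

(i) For $k\gg k_w$, it oscillates about Eq.~\eqref{old} as in Eq.~\eqref{high}.

(ii) For $k\sim s_1^{-1/2}$ and early production, it has the peaks of
Eq.~\eqref{shape}. The first is given by Eq.~\eqref{peak}.

(iii) For $k\to0$, it falls as $k^3$ if $\tau_*$ is fixed, and follows
Eq.~\eqref{IR} under the Planck condition.

\section{Tensor-to-scalar ratio}
Equation~\eqref{tilt} raises the question whether some potential lets the near-MPS stage
produce the CMB modes. To answer it we need the scalar spectrum.

In terms of $q_{\mu\nu}$, the theory is GR coupled to a scalar field whose Lagrangian
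depends on $\phi$ and $q^{\mu\nu}\partial_\mu\phi\partial_\nu\phi$ \cite{AOOR}.
Its energy density is $3H_q^2$. From Eq.~\eqref{Cdot}, its pressure is
$[(1+v^2)^2/4Wv^3-1]/\kappa$. The squared sound speed is the ratio of their
$v$-derivatives at fixed $\phi$. With $\epsilon=-d\log H_q/d\log Y$, we find
\be\label{eps}
c_s^2=\frac{(3-v^2)(1+v^2)}{3-2v^2+3v^4},\qquad
\epsilon=\frac{3(1-v^2)}{1-3v^2+2Av^3}.
\ee
The comoving curvature perturbation $\zeta$ of $q_{\mu\nu}$ has the action \cite{GM}
\be
S_\zeta=\frac12\int d\sigma\,d^3x\;y_S\big[(\partial_\sigma\zeta)^2-(\nabla\zeta)^2\big],
\qquad d\sigma=c_s\,d\tau,\qquad y_S=\frac{2\epsilon y}{c_s}.
\ee
The corresponding perturbation of $g_{\mu\nu}$ differs from $\zeta$ by a term
proportional to $\dot\zeta$, so the two agree once a mode is frozen. The field
$\sqrt{y_S}\,\zeta$ and the time $\sigma$ are the canonical variables of
Ref.~\cite{CS2}. As there, we impose Eq.~\eqref{ic} on them at the same moment $t_*$.

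The spectrum $\PS$ is then one quarter of Eq.~\eqref{exact}, with $(y,\tau)$ replaced by
$(y_S,\sigma)$. We label the resulting quantities by $S$. Since $y_S\simeq6y$ at the
MPS, $C_0$ is replaced by $6C_0$, and
\be\label{ellS}
\ell_S=2C_0\int_{t_*}^{t_e}\frac{3c_s^2}{\epsilon}\,\frac{dt}{Q}.
\ee
We consider long modes produced deep in the near-MPS stage, for which
\be\label{eta}
\eta\equiv k^2(s_1+s_{1S})+\sup_{t\le t_*}\big[(1+m\sqrt\kappa)v^2+Av^3\big]\ll1 .
\ee
Under the Planck condition, $\eta\to0$ as $k\to0$. On a given background this covers all
but a finite number of the near-MPS $e$-foldings. We show in the Appendix that
\be\label{both}
\PT=\frac{k^3f^2(\ell)}{2\pi^2C_0}\big[1+O(\eta)\big],\qquad
\PS=\frac{k^3f^2(\ell_S)}{48\pi^2C_0}\big[1+O(\eta)\big],\qquad
f(\ell)\equiv\sqrt{(\ell-1)^2+1}.
\ee
The constants in $O(\eta)$ do not depend on $V$, $\kappa$ or the solution.
Counting both polarizations, we obtain
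\be\label{r}
r=\frac{2\PT}{\PS}=48\,\frac{f^2(\ell)}{f^2(\ell_S)}\big[1+O(\eta)\big].
\ee
The factor $3c_s^2/\epsilon$ tends to one exponentially as $t\to-\infty$, so
$\ell_S-\ell$ stays bounded. Under the Planck condition, then, $r\to48$ as $k\to0$ for
every potential in our class. The two spectra do not share a common factor in the
infrared, and $r$ does not keep its attractor value.

Since $\epsilon$ is small at the attractor stage, $\ell_S-\ell$ can be large and the
approach to $48$ can be slow. This does not leave room for a flat spectrum with small
$r$. Take two modes $k_a<k_b$ with $t_*(k_a)\le t_*(k_b)$, and let $\eta$ be the larger
of their values. Assume $\ell_b\ge1$, which holds if $t_1-t_*(k_b)\ge\sqrt{3\kappa}$.
Between the two production moments $3c_s^2/\epsilon=1+O(\eta)$, so
$\ell_a-\ell_b=(\ell_{Sa}-\ell_{Sb})[1+O(\eta)]$. Using $f(\ell)\ge\ell-1$ and
$|df/d\ell|\le1$, we get
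\be
f(\ell_a)\ge\ell_a-\ell_b\ge\big[1-O(\eta)\big]\big[f(\ell_{Sa})-f(\ell_{Sb})\big].
\ee
Dividing by $f(\ell_{Sa})$ and using Eq.~\eqref{both}, we arrive at
\be\label{nogo}
\sqrt{\frac{r(k_a)}{48}}\ge1-\Big(\frac{k_a}{k_b}\Big)^{3/2}
\sqrt{\frac{\PS(k_b)}{\PS(k_a)}}-O(\eta).
\ee
The later history of the Universe has dropped out of this inequality. If $\PS$ takes the
same value at $k_a$ and $k_b=2k_a$, then $r(k_a)\ge20-O(\eta)$. The observed scalar
spectrum is nearly flat over many octaves, and $r<0.036$ \cite{BK}. The modes satisfying
Eq.~\eqref{eta} therefore cannot be the ones seen in the CMB.

\section{Conclusions}
We obtained the spectrum of the tensor modes produced at the near-MPS stage of EiBI
inflation without an adiabatic assumption. The result of Ref.~\cite{CK} is the phase
average of the exact spectrum at high $k$, and Eq.~\eqref{high} bounds its error.
At lower $k$ the rise ends at a first peak, whose position and height follow from one
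integral of the background. For $\kappa m^2\ll1$ the spectrum near this peak is so large
that it can invalidate linear theory.

Below the peak, the massive-scalar model has a steep blue spectrum. An asymptotically
linear potential restores scale invariance, but with $r\to48$. By Eq.~\eqref{nogo}, no
potential in our class gives these long modes both a flat scalar spectrum and a small
$r$. The near-MPS stage therefore cannot supply an extended range of the CMB modes in
place of the attractor stage.

These statements concern linear perturbations in the state \eqref{ic}. Replacing the
mode by $\beta_1h+\beta_2h^*$ multiplies the spectrum by a factor between
$(|\beta_1|-|\beta_2|)^2$ and $(|\beta_1|+|\beta_2|)^2$. The infrared tilts are thus the
same for all states with bounded $\beta_2$. Minimizing the energy of a different
canonical variable can lead outside this class, an ambiguity known in GR \cite{AHHLH}.
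We have not addressed the possible strong coupling as $v\to0$ \cite{BHOR}.

\appendix*
\section{Estimates at the near-MPS stage}
Here we derive Eq.~\eqref{both}. For $t\le t_*$, Eqs.~\eqref{fried} and \eqref{Qbound}
show that $Q/Q_0$ and $\sqrt{6\kappa}K$ are $1+O(\eta)$. The same then holds for $C/C_0$
and $y/2C_0\tau$. It follows that
\be
s_1\ge\big[1-O(\eta)\big]\int_0^{\tau_*}\tau\log\frac{\tau_*}{\tau}\,d\tau
=\big[1-O(\eta)\big]\frac{\tau_*^2}{4}.
\ee
Thus $k^2\tau_*^2=O(\eta)$ and $\omega=C_0[1+O(\eta)]$. With Eq.~\eqref{E1},
\be\label{vec}
(\omega G,\ CG-\Pi)=\Big(\frac\ell2,\ \frac\ell2-1\Big)+(1+\ell)\,O(\eta).
\ee
The first vector on the right has length $f(\ell)/\sqrt2\ge(1+\ell)/\sqrt{10}$, so the
relative error is $O(\eta)$. Equation~\eqref{exact} now gives the tensor part of
Eq.~\eqref{both}.

For the scalar mode, Eq.~\eqref{eps} shows that $\epsilon/3$ and $c_s$ are $1+O(\eta)$
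for $t\le t_*$. The same holds for $\sigma/\tau$, $y_S/6y$ and $\omega_S/6C_0$.
It remains to estimate
\be
C_S=\frac12\frac{dy_S}{d\sigma}
=\frac{y_SQ}{c_sy}\Big[K+\frac12\frac{d}{dt}\log\frac{\epsilon}{c_s}\Big].
\ee
Equation~\eqref{sys} and $|\hat W/W|\le2m$ give $H=O(v^2K+m)$, so $Hv^2$ and $v\hat v$
are $O(\eta)K$. By Eq.~\eqref{ids}, $d(Av^3)/dt=6Av^3(K-Hv^2)$ is also $O(\eta)K$.
The ratio $\epsilon/c_s$ is a smooth function of $v^2$ and $Av^3$ near zero, and hence
$C_S=6C_0[1+O(\eta)]$.

Finally, $y_S$ need not be monotonic. However, the first bound in Eq.~\eqref{bn} does
not use monotonicity. It gives Eq.~\eqref{E1} for the scalar mode, with $k^2s_1$
replaced by $e^{k^2s_{1S}}-1=O(\eta)$. Equation~\eqref{vec} therefore holds with
$\ell_S$ in place of $\ell$, which gives the scalar part of Eq.~\eqref{both}.

\end{document}
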